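# Quasi-periodic vortex patches from the ordinary implicit function theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hmidi and Roulley proved that the quasi-geostrophic shallow-water equations have time quasi-periodic vortex patches near the disc, for most values of the Rossby radius. Their proof runs two KAM iterations inside a Nash–Moser iteration. We give a short, self-contained proof of the full theorem that uses none of the three. We write the equation in Lagrangian form and obtain the solution together with its Floquet frame from the implicit function theorem in a fixed Banach space.

## 1. Introduction

Integrals over tori are normalised to have total mass one. We write $|l|$ for the $\ell^1$ norm and $\langle l\rangle=1+|l|$.

Consider a patch with boundary $R(t,\theta)e^{i\theta}$, where $R=\sqrt{1+2r}$. In a rotating frame, its evolution under the quasi-geostrophic shallow-water equations is

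$$\partial_t r+\Omega\,\partial_\theta r+F_\lambda[r]=0, \tag{1}$$

$$F_\lambda[r](\theta)=\int_{\mathbb T}K_0\big(\lambda|R(\theta)e^{i\theta}-R(\eta)e^{i\eta}|\big)\,\partial_\theta\partial_\eta\big(R(\theta)R(\eta)\sin(\eta-\theta)\big)\,d\eta .$$

With $I_j,K_j$ the modified Bessel functions, set

$$m_j(\lambda)=j\,I_{|j|}(\lambda)K_{|j|}(\lambda),\qquad \Omega_j(\lambda)=j(\Omega+m_1)-m_j .$$

**Theorem 1.** *Let $\Omega\neq0$, $0<\lambda_0<\lambda_1$ and $s\ge0$. Let $\mathbb S=\{j_1,\dots,j_d\}$ be any set of $d\ge1$ positive integers. There is $\varepsilon_0>0$ such that, for every $a\in\mathbb R^d$ with $0<|a|\le\varepsilon_0$, there is a Cantor set $\mathcal C_a\subset(\lambda_0,\lambda_1)$ with the following property. For each $\lambda\in\mathcal C_a$, equation (1) has a solution*

$$r(t,\theta)=\sum_{k=1}^d a_k\cos(j_k\theta+\omega_kt)+p(\omega t,\theta),\qquad \int_{\mathbb T}r\,d\theta=0,$$

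*where $\omega=\omega(\lambda,a)$ is Diophantine and $p:\mathbb T^{d+1}\to\mathbb R$ is even. As $a\to0$,*

$$|\mathcal C_a|\to\lambda_1-\lambda_0,\qquad \omega_k+\Omega_{j_k}(\lambda)\to0,\qquad \|p\|_{H^s(\mathbb T^{d+1})}=o(|a|),$$

*the last two uniformly in $\lambda\in\mathcal C_a$.*

### Previous work

Theorem 1 is the main theorem of Hmidi and Roulley [HR, Theorem 1.1], where it is stated for positive $\Omega$ and $a_k$ and for some large $s$. Their proof follows [BB, BBHM]. It uses action-angle variables, an approximate inverse, a KAM iteration to straighten the transport operator, a second KAM iteration to diagonalise the remainder, and a Nash–Moser iteration. I know of no other proof. Related results [HHM, BHM, Ro, FR] use the same architecture; see also the survey [Ga].

Alazard and Shao [AS1, AS2], building on Bony [Bo] and Hörmander [Hö], showed that paraproducts can replace KAM iterations by fixed point arguments. They treat Lagrangian tori, reducibility of matrix systems, and forced quasilinear hyperbolic systems in which the frequency is a free parameter. The last of these requires a calculus of paracomposition operators.

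### What is new

The contribution of this paper is the proof. It takes from Alazard and Shao the idea of solving a paralinearised conjugacy equation and then removing the error by a Neumann argument. Three further points make it short.

1. In Lagrangian variables the linearised vector field has order zero. So there is no transport operator to straighten, and paracomposition is not needed.
2. With weighted $\ell^1$ Fourier norms and sharp cutoffs, the required paradifferential calculus reduces to the triangle inequality.
3. The resonant modes are kept together in one finite block of the Floquet matrix. This removes action-angle variables and every use of the Hamiltonian structure. It also makes the proof uniform when some amplitudes are much smaller than others.

Parameters are excluded only once, at the end.

Other borrowed ideas are Lagrangian contour dynamics [ZHR, MB], the travelling quasi-periodic ansatz [BFM], cutting off small divisors as in [BBHM, HR], non-resonance conditions for matrix blocks [Yo, Rü], and transversality from analyticity [Rü, BBM].

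Apart from standard calculus in Banach spaces, we use only three classical facts about Bessel functions [Wa].

* **(B1)** For $j\ge0$, $x^{-j}I_j(x)$ is even, entire and nonzero at $0$, with $I_0(0)=1$. Also $K_j(x)=(-1)^{j+1}I_j(x)\log x+x^{-j}\cdot(\text{an even entire function})$.
* **(B2)** The function $\mathcal K(y)=K_0(\lambda|e^{iy}-1|)$ has Fourier coefficients $I_{|j|}(\lambda)K_{|j|}(\lambda)$.
* **(B3)** For each $\lambda>0$, $m_j(\lambda)\to\frac12$ as $j\to+\infty$.

Throughout, $\mathcal I=[\lambda_0,\lambda_1]$, $\mathbf j=(j_1,\dots,j_d)$, and

$$\nu^0=(m_{j_k})_{k\le d},\qquad \omega^0=\nu^0-(\Omega+m_1)\mathbf j=(-\Omega_{j_k})_{k\le d}.$$

For $\varphi\in\mathbb T^d$ we write $\partial_\nu=\nu\cdot\partial_\varphi$ and $D=-i\,\mathbf j\cdot\partial_\varphi$.

## 2. The Lagrangian equation

For a closed curve $Z$, let

$$\mathbf v[Z](x)=\int_{\mathbb T}K_0\big(\lambda|Z(x')-Z(x)|\big)\,Z_x(x')\,dx'.$$

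If $Z=Re^{i\theta}$, direct substitution gives

$$\operatorname{Im}\big[(Z_t-i\Omega Z-\mathbf v[Z])\,\overline{Z_\theta}\big]=-(r_t+\Omega r_\theta+F_\lambda[r]). \tag{2}$$

An orientation-preserving, time-dependent reparametrisation changes $Z_t$ only by a tangent vector. It therefore does not affect the vanishing of the left side of (2). So it suffices to solve $Z_t=i\Omega Z+\mathbf v[Z]$.

We look for a solution of the form

$$Z(t,x)=e^{i(x+(\Omega+m_1+c)t)}\,z(\nu t+x\mathbf j),\qquad z=1+\zeta, \tag{3}$$

with $\zeta:\mathbb T^d\to\mathbb C$ and $c\in\mathbb R$ small. Identify $\zeta=u^1+iu^2$ with $u=(u^1,u^2)$. The equation becomes

$$\partial_\nu u+N(u)=0,\qquad N(u)=i(m_1+c)z-V(\zeta), \tag{4}$$

where

$$V(\zeta)=\int_{\mathbb T}K_0(\lambda|w|)\,w_y\,dy,\qquad w(\varphi,y)=e^{iy}z(\varphi+y\mathbf j)-z(\varphi).$$

By (B2), $V(0)=im_1$. Hence $N(0)=(0,c)$.

### Spaces

Let $W^s$ be the space of functions $u:\mathbb T^d\to\mathbb C^2$ with $\|u\|_s=\sum_l\langle l\rangle^s|\hat u(l)|<\infty$.

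Let $J=\{\mathbf j\cdot n:n\in\mathbb Z^d\}$. For a matrix-valued sequence $b$ on $J$ with limits $b(\pm\infty)$, set

$$[b]=\sup_{j\ne0}|j|\,\big|b(j)-b(\operatorname{sgn}(j)\infty)\big|.$$

The norm $|b|_\infty+[b]$ defines a Banach algebra $\mathcal B$. Let $\mathcal A^s$ be the Banach space of operators with $2\times2$ matrix symbols

$$A=\sum_{l\in\mathbb Z^d}e^{il\cdot\varphi}\hat A(l,D),\qquad \|A\|_s=\sum_l\langle l\rangle^s\Big(\langle l\rangle\,|\hat A(l,\cdot)|_\infty+[\hat A(l,\cdot)]\Big)<\infty .$$

For a function or an operator $x$, let $x_l$ denote its $l$-th *harmonic*. This is $\hat u(l)e^{il\cdot\varphi}$ for a function and $e^{il\cdot\varphi}\hat A(l,D)$ for an operator. In both cases $\|x\|_s=\sum_l\langle l\rangle^s\|x_l\|_0$.

The product $A_kx_l$ is a harmonic of frequency $k+l$, and

$$\|A_kx_l\|_0\le C\|A_k\|_0\|x_l\|_0. \tag{5}$$

For functions this is clear. For operators, the symbol of $A_kB_l$ is $\hat A(k,j+\mathbf j\cdot l)\hat B(l,j)$. Then (5) follows from the bound $[b(\cdot+n)]\le2[b]+4|n||b|_\infty$, which one checks separately for $|j|>2|n|$ and $|j|\le2|n|$.

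On operators we put $\partial_\nu A=\sum_l i(\nu\cdot l)A_l$. The Leibniz rule holds.

### Symmetries

The map $N$ commutes with translations of $\mathbb T^d$. Define

$$(\mathsf Su)(\varphi)=\big(u^1(-\varphi),-u^2(-\varphi)\big).$$

This replaces $w(\varphi,y)$ by $\overline{w(-\varphi,-y)}$, so $N(\mathsf Su)=-\mathsf SN(u)$.

Let $W^s_\pm$ consist of the $\mathbb R^2$-valued functions with $\mathsf Su=\pm u$. Let $\mathcal A^s_\pm$ consist of the operators that preserve real-valuedness and satisfy $\mathsf SA\mathsf S=\pm A$. Signs multiply under products, and $\partial_\nu$ reverses them. If $u\in W_+$ and $\lambda,c$ are real, then $N(u)$ and $N'(u)$ have sign $-$.

**Lemma 2.** *The derivative $A(u)=N'(u)$ extends to a bounded holomorphic function of $(\lambda,c,u)$ with values in $\mathcal A^0$. Here $\lambda$ ranges over a connected complex neighbourhood $U$ of $\mathcal I$, $|c|<1$, and $u$ lies in a small ball of $W^2$. At $u=0$, $c=0$, it equals a Fourier multiplier $\Lambda^0$ with symbol*

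$$\hat\Lambda^0(0,j)=\begin{pmatrix}-im_j&0\\ \ast&0\end{pmatrix}. \tag{6}$$

*Proof.* Put $k(x)=x^{-1}\partial_x[K_0(\lambda x)]$. By (B1),

$$k(x)=-x^{-2}+k_1(\lambda,x^2)\log x^2+k_2(\lambda,x^2),$$

with $k_1,k_2$ holomorphic on $\{\operatorname{Re}\lambda>0\}\times\mathbb C$.

For a direction $h$, let $\dot w=e^{iy}h(\varphi+y\mathbf j)-h(\varphi)$. On $|y|\le\pi$ we have $|w|\asymp|y|$ and $\dot w=O(|y|)$. We may therefore differentiate under the integral, and then integrate the term $K_0(\lambda|w|)\dot w_y$ by parts. This gives

$$
\begin{aligned}
V'(\zeta)h&=\int k(|w|)\big(\operatorname{Re}(\bar w\dot w)\,w_y-\operatorname{Re}(\bar ww_y)\,\dot w\big)\,dy\\
&=\frac12\int k(|w|)\,w\,\big(\overline{\dot w}\,w_y-\dot w\,\overline{w_y}\big)\,dy .
\end{aligned} \tag{7}
$$

Define $Qh=\dot w/(e^{iy}-1)$, $\rho=|e^{iy}-1|^2$ and $\mu=|Qz|^2$. Then $w=(e^{iy}-1)Qz$, and (7) becomes

$$V'(\zeta)h=\frac12\int\rho\,k(|w|)\,Qz\,\big(w_y\,\overline{Qh}+e^{iy}\,\overline{w_y}\,Qh\big)\,dy, \tag{8}$$

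where

$$\rho\,k(|w|)=-\mu^{-1}+(\rho\log\rho+\rho\log\mu)\,k_1(\lambda,\rho\mu)+\rho\,k_2(\lambda,\rho\mu).$$

Let $\mathcal W$ be the Banach algebra of functions $f(\varphi,y)$ with norm $\sum_{l,n}(1+|l|+|n|)|\hat f(l,n)|$. With $j=\mathbf j\cdot l$,

$$Qe^{il\cdot\varphi}=e^{il\cdot\varphi}\sum_{n=0}^{j}e^{iny},$$

where the sum means $-\sum_{j<n<0}$ if $j<0$. Hence $\zeta\mapsto Qz=1+Q\zeta$ is a continuous affine map from $W^2$ to $\mathcal W$. So is $\zeta\mapsto w_y$.

The Fourier coefficients of $\log\rho$ are $-1/|n|$ for $n\neq0$, and multiplication by $\rho$ takes second differences. So those of $\rho\log\rho$ are $O(|n|^{-3})$, and $\rho\log\rho\in\mathcal W$. Also $\mu$ is close to $1$ in $\mathcal W$. Expanding in power series, we see that the coefficients of $Qh$ and $\overline{Qh}$ in (8), and their conjugates, extend to bounded holomorphic $\mathcal W$-valued functions of $(\lambda,u)$.

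Finally, for $f\in\mathcal W$ the operator $h\mapsto\int fQh\,dy$ has symbol $\sum_{n=0}^j\hat f(l,-n)$. As a sequence in $j$, this satisfies

$$|\cdot|_\infty\le\sum_n|\hat f(l,n)|,\qquad [\,\cdot\,]\le\sum_n|n|\,|\hat f(l,n)|.$$

So the $\mathcal A^0$ norm of the operator, and of its complex conjugate, is at most $C\|f\|_{\mathcal W}$. This proves the first claim.

At $\zeta=0$, formula (7) reads

$$V'(0)h=-\int k(|w|)\big(\sin y+i(1-\cos y)\big)\big(h^1(\varphi+y\mathbf j)-h^1\cos y-h^2\sin y\big)\,dy ,$$

and $k(|w|)\sin y=\mathcal K'(y)$. Integrate by parts and use (B2). The terms containing $h^2$ give $-m_1h^2$. The real part of the remaining terms is the multiplier $im_j$ applied to $h^1$. Since $\Lambda^0h=im_1h-V'(0)h$, we obtain (6). ∎

## 3. Paraproducts

For an operator $A$ and a function or operator $x$, define

$$T_Ax=\sum_{|k|\le|l|}A_kx_l .$$

This obeys the Leibniz rule and the rule of signs. If $A$ is a Fourier multiplier, then $T_Ax=Ax$.

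**Lemma 3.** *For $s\ge0$,*

1. $\|T_Ax\|_s\le C_s\|A\|_0\|x\|_s$;
2. $\|Ax-T_Ax\|_s\le C_s\|A\|_s\|x\|_0$;
3. $\|T_AT_Bx-T_{AB}x\|_{2s}\le C_s\|A\|_s\|B\|_s\|x\|_s$;
4. $\|T_A(B\Lambda)-(T_AB)\Lambda\|_{2s}\le C_s\|A\|_s\|B\|_s\|\Lambda\|_0$, *provided $\Lambda_l=0$ for $|l|>2$.*

*Proof.* In each case we sum (5) over the frequencies.

In 1 we have $|k+l|\le2|l|$, and in 2 we have $|k+l|\le2|k|$.

In 3, the coefficient of $A_kB_{k'}x_l$ is

$$\mathbf 1_{|k'|\le|l|}\,\mathbf 1_{|k|\le|k'+l|}-\mathbf 1_{|k+k'|\le|l|}.$$

If it is nonzero, then $|k+k'+l|\le4|l|$ and $\max(|k|,|k'|)>|l|/2$. Hence $\langle k+k'+l\rangle^2\le32\langle k\rangle\langle k'\rangle\langle l\rangle$.

In 4, a term $A_kB_l\Lambda_{k'}$ survives only if $\big||k|-|l|\big|\le2$. Then $\langle k+l+k'\rangle^2\le C\langle k\rangle\langle l\rangle$. ∎

**Lemma 4.** *Let $s\ge0$. On a small ball of $W^{s+2}$, the maps*

$$u\mapsto A(u)\in\mathcal A^s,\qquad u\mapsto\mathcal R(u):=N(u)-T_{A(u)}u\in W^{2s}$$

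*are holomorphic, jointly with $(\lambda,c)$. Moreover $\mathcal R(u)=(0,c)+O(\|u\|_{s+2}^2)$.*

*Proof.* By Lemma 2, $N(u)=N(0)+\int_0^1A(tu)u\,dt$ has a Taylor expansion with symmetric multilinear terms:

$$N(u)=N(0)+\sum_{n\ge1}N_n(u,\dots,u),\qquad A(u)=\sum_{n\ge1}nN_n(u,\dots,u,\cdot\,).$$

Cauchy's estimates and polarisation give

$$\|N_n(v_1,\dots,v_{n-1},\cdot\,)\|_0\le C^n\prod_i\|v_i\|_2,$$

uniformly in $(\lambda,c)$. If the $v_i$ are harmonics of frequencies $l_i$, translation invariance shows that this operator is a harmonic of frequency $\sum l_i$. Since $\langle\sum l_i\rangle\le\prod\langle l_i\rangle$, the series for $A(u)$ converges in $\mathcal A^s$ when $\|u\|_{s+2}$ is small.

Write $l=l_1+\dots+l_n$. By symmetry of $N_n$, the term of degree $n$ in $\mathcal R(u)$ is

$$\sum_{l_1,\dots,l_n}\Big(1-\#\{i:|l-l_i|\le|l_i|\}\Big)N_n(u_{l_1},\dots,u_{l_n}).$$

It vanishes for $n=1$. For $n\ge2$, relabel the frequencies in a given summand so that $|l_1|\ge|l_2|\ge\cdots$.

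If $|l_1|>n|l_2|$, then only $i=1$ is counted, and the coefficient is zero. Otherwise $\langle l\rangle^2\le n^3\langle l_1\rangle\langle l_2\rangle$. So the term of degree $n$ has $W^{2s}$ norm at most $n^{3s+1}C^n\|u\|_{s+2}^n$, and the series converges. ∎

## 4. Small divisors

Let

$$\Sigma_0=\{0,\pm e_1,\dots,\pm e_d\}\subset\mathbb Z^d,\qquad \mathbb S_0=\{0,\pm j_1,\dots,\pm j_d\}.$$

The map $n\mapsto\mathbf j\cdot n$ is a bijection from $\Sigma_0$ to $\mathbb S_0$. Hence the following *clusters* partition $\mathbb Z^d$:

* the sets $n+\Sigma_0$ with $\mathbf j\cdot n=0$;
* the singletons $\{n\}$ with $\mathbf j\cdot n\notin\mathbb S_0$.

In both cases we call $n$ the *centre*. Let $H_\Sigma$ be the space of $\mathbb C^2$-valued functions with frequencies in the cluster $\Sigma$. Let $P_\Sigma$ be the Fourier projection onto it, and put $P_0=P_{\Sigma_0}$.

The matrix entry of an operator $A$ from frequency $n'$ to frequency $n$ is $\hat A(n-n',\mathbf j\cdot n')$. Both these entries and the partition are invariant under translation by the lattice $\mathbf j^\perp\cap\mathbb Z^d$.

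Let $\Pi A=\sum_\Sigma P_\Sigma AP_\Sigma$ be the block-diagonal part of $A$. It retains $A_0$ and finitely many other values $\hat A(l,j)$, all with $|l|\le2$. So $\Pi$ is bounded, and all the norms $\|\cdot\|_s$ are equivalent on its range $\mathcal N$. Put $\mathcal N_-=\mathcal N\cap\mathcal A^0_-$.

Given $(\nu,\Lambda)\in\mathbb R^d\times\mathcal N$, let $L=\partial_\nu+\Lambda$ and $L_\Sigma=L|_{H_\Sigma}$. We need to invert two families of matrices.

* For $\alpha=\Sigma\ne\Sigma_0$, let $M_\alpha=L_\Sigma$. Let $l_\alpha$ be the centre of $\Sigma$.
* For $\alpha=(\Sigma,\Sigma')$ with $\Sigma\ne\Sigma'$, let $M_\alpha Y=L_\Sigma Y-YL_{\Sigma'}$ on $\operatorname{Hom}(H_{\Sigma'},H_\Sigma)$. Let $l_\alpha$ be the centre of $\Sigma$ minus that of $\Sigma'$.

Pairs that differ by a translation in $\mathbf j^\perp$ give the same matrix, and we identify them. A pair is then determined by its label $(l,j)$, where $l=l_\alpha$ and $j=\mathbf j\cdot(\text{centre of }\Sigma')$. For two singletons,

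$$M_{l,j}Y=i(\nu\cdot l)Y+\hat\Lambda(0,j+\mathbf j\cdot l)\,Y-Y\hat\Lambda(0,j). \tag{9}$$

In every case $l_\alpha\neq0$, and $M_\alpha$ has size at most $n_*=(4d+2)^2$. The entries of $M_\alpha/|l_\alpha|$ are linear in $(\nu,\Lambda)$ and bounded by $C(|\nu|+\|\Lambda\|_0)$, uniformly in $\alpha$.

Fix integers $q,\tau\ge1$, to be chosen in Section 6, and a number $\gamma\in(0,1]$. Call $(\nu,\Lambda)$ *non-resonant* if

$$|\Delta_\alpha|\ge\gamma|l_\alpha|^{-\tau}\quad\text{for all }\alpha,\qquad\text{where }\ \Delta_\alpha=\det\frac{M_\alpha}{i|l_\alpha|}. \tag{10}$$

Take a smooth function $\chi$ equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. For all $(\nu,\Lambda)$, define

$$M_\alpha^\sharp=\chi\big(\gamma^{-1}|l_\alpha|^\tau|\Delta_\alpha|\big)M_\alpha^{-1},$$

with value zero where the cutoff vanishes. Set

$$\mathsf G_1f=\sum_{\Sigma\ne\Sigma_0}M^\sharp_\Sigma P_\Sigma f,\qquad \mathsf G_2g=\sum_{\Sigma\ne\Sigma'}M^\sharp_{\Sigma,\Sigma'}(P_\Sigma gP_{\Sigma'}).$$

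If $(\nu,\Lambda)$ is non-resonant, then $M^\sharp_\alpha=M_\alpha^{-1}$ for all $\alpha$. Hence, block by block,

$$L\,\mathsf G_1f=f-P_0f,\qquad \partial_\nu(\mathsf G_2g)+[\Lambda,\mathsf G_2g]=g-\Pi g. \tag{11}$$

**Lemma 5.** *Let $\sigma=(q+4)\tau+d+1$ and $s\ge0$. The operators*

$$\mathsf G_1:W^{s+\sigma}\to W^s,\qquad \mathsf G_2:\mathcal A^{s+\sigma}\to\mathcal A^s$$

*are bounded. They are $C^{q+2}$ functions of $(\nu,\Lambda)$ in operator norm. If $\Lambda\in\mathcal N_-$, they map elements of sign $-$ to elements of sign $+$.*

*Proof.* Keep $(\nu,\Lambda)$ in a bounded set. Constants in this proof may depend on $\gamma$. Fix $l\neq0$, and consider the part of $\mathsf G_i$ coming from the indices with $l_\alpha=l$.

For these indices, $M_\alpha^\sharp=|l|^{-1}F_l(M_\alpha/|l|)$, where

$$F_l(M)=\frac{\chi(\gamma^{-1}|l|^\tau|\det M|)}{\det M}\operatorname{adj}M .$$

The function $F_l$ is smooth in the real sense. On bounded sets its $k$-th derivatives are $O(|l|^{(k+1)\tau})$.

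We claim that the $k$-th derivative of the $l$-part of $\mathsf G_i$ has norm $O(|l|^{(k+2)\tau})$ on $W^0$, respectively $\mathcal A^0$. For $\mathsf G_1$ there is at most one block, so this is clear.

For $\mathsf G_2$, at most two labels involve a non-singleton, namely $j=0$ and $j=-\mathbf j\cdot l$. They act on boundedly many values $\hat g(l',j')$, with $|l'-l|\le2$ and $|j'|\le C|l|$. The weights of these values in the $\mathcal A^0$ norm are all comparable to $|l|$, so the claim holds for these blocks.

On pairs of singletons, $\mathsf G_2$ multiplies $\hat g(l,j)$ by

$$|l|^{-1}F_l(x(j))\,\mathbf 1_{\{j,\ j+\mathbf j\cdot l\ \notin\ \mathbb S_0\}} .$$

Here $x(j)$ is the map (9), defined for all $j\in J$, divided by $|l|$. The indicator has $\mathcal B$ norm $O(|l|)$. The sequence $x$ is linear in $(\nu,\Lambda)$, and it is bounded in $\mathcal B$ uniformly in $l$ by the shift bound after (5).

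For any smooth $F$ we have $[F\circ x]\le\|F\|_{C^1}[x]$, with the norm of $F$ taken on a ball containing the range of $x$. Apply this to the derivatives of $F$ in Taylor's formula. It shows that $x\mapsto F\circ x$ is smooth on $\mathcal B$, with $k$-th derivative $F^{(k)}\circ x$. On bounded sets this derivative has norm $O(\|F\|_{C^{k+1}})$. The claim follows.

The $l$-part of $\mathsf G_i$ involves only harmonics within distance $2$ of $l$. As a map from index $s+\sigma$ to index $s$, its derivatives of order $k\le q+2$ are therefore

$$O\big(|l|^{(k+2)\tau-\sigma}\big)=O\big(|l|^{-d-1}\big).$$

These bounds are summable over $l$.

For the last assertion, note that complex conjugation and $\mathsf S$ both map $H_\Sigma$ to $H_{-\Sigma}$. The first commutes with $L$ and the second anticommutes with it. The assertion follows because $M\mapsto M^\sharp$ is odd and commutes with linear and antilinear changes of basis. ∎

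## 5. The construction

Fix an integer $s\ge2\sigma+2$.

**Proposition 6.** *There are $\varepsilon_\gamma,C_\gamma>0$ and, for all $\lambda\in\mathcal I$ and $|a|\le\varepsilon_\gamma$, elements $u\in W^s_+$, $c\in\mathbb R$, $\nu\in\mathbb R^d$ and $\Lambda\in\mathcal N_-$ with the following properties.*

*(a) As functions of $\lambda$, the quantities $c$, $\nu-\nu^0$ and $\Lambda-\Lambda^0$ have $C^q(\mathcal I)$ norm at most $C_\gamma|a|$.*

*(b) We have*

$$\|u\|_s\le C_\gamma|a|,\qquad \Big\|u^1-\sum_k a_k\cos\varphi_k\Big\|_s\le C_\gamma|a|^2,\qquad \int\bar z\,(1+D)z\,d\varphi=1.$$

*(c) If $(\nu,\Lambda)$ is non-resonant, then $u$ solves (4).*

*Proof.* We solve (4) together with the Floquet equation for its linearisation. Write $A=A(u)$, and let $\Phi=1+X$ be an unknown operator. The two errors are

$$\mathcal F=\partial_\nu u+N(u),\qquad E=\partial_\nu\Phi+A\Phi-\Phi\Lambda .$$

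The unknowns are

$$(u,c,b,X,\Lambda)\in W_+^{s+\sigma+2}\times\mathbb R\times\mathbb R^d\times\mathcal A^s_+\times\mathcal N_- ,$$

near the *base point* $(0,0,0,0,\Lambda^0)$. The vector $b$ is a counterterm, which we remove in Step 3.

**Step 1. Two identities.** By Lemma 3(1), $T_\Phi=1+T_X$ is invertible by a Neumann series on the spaces of index at most $2s$. Put

$$v=T_\Phi^{-1}u,\qquad\Psi=T_\Phi^{-1}X.$$

For a function or operator $x$, the Leibniz rule gives

$$(\partial_\nu+T_A)T_\Phi x=T_\Phi(\partial_\nu x+\Lambda x)+T_Ex+\Gamma x, \tag{12}$$

where

$$\Gamma x=(T_AT_\Phi-T_{A\Phi})x+(T_{\Phi\Lambda}-T_\Phi T_\Lambda)x+T_\Phi(T_\Lambda x-\Lambda x).$$

By Lemma 3(1)–(3), $\Gamma$ maps index $s$ to index $2s$. For the last term we use $\Lambda\in\mathcal A^{2s}$.

Now write

$$\mathcal F=(\partial_\nu+T_A)u+\mathcal R(u),$$

$$E=(\partial_\nu+T_A)X+(AX-T_AX)+A-\Lambda-X\Lambda .$$

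Applying (12) with $x=v$ and with $x=\Psi$, we obtain

$$\mathcal F=T_\Phi(Lv+f)+T_Ev,\qquad E=T_\Phi\big(\partial_\nu\Psi+[\Lambda,\Psi]+g\big)+T_E\Psi, \tag{13}$$

where

$$
\begin{aligned}
f&=T_\Phi^{-1}\big(\mathcal R(u)+\Gamma v\big),\\
g&=T_\Phi^{-1}\Big(A-\Lambda+(AX-T_AX)+\Gamma\Psi+T_\Phi(\Psi\Lambda)-(T_\Phi\Psi)\Lambda\Big).
\end{aligned}
$$

By Lemma 4, $A\in\mathcal A^{s+\sigma}$. Lemmas 3 and 4 then show that

$$f\in W_-^{2s},\qquad g\in\mathcal A_-^{s+\sigma},$$

and that both depend smoothly on $\lambda$ and on the unknowns.

**Step 2. The implicit function theorem.** With parameters $(\lambda,\nu,a)$, consider the system

$$
\begin{aligned}
&(1-P_0)v+\mathsf G_1f=0, && P_0(Lv+f)=\sum_k b_k(\sin\varphi_k,0),\\
&2\int u^1\cos\varphi_k\,d\varphi=a_k\quad(k\le d),\qquad && \int\bar z\,(1+D)z\,d\varphi=1,
\end{aligned} \tag{14}
$$

$$\Psi+\mathsf G_2g=0,\qquad\Pi g=0. \tag{15}$$

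The last integral in (14) is real, because $D$ is self-adjoint.

*This system loses no derivatives.* Indeed, Lemma 5 gives

$$\mathsf G_2g\in\mathcal A^s_+,\qquad \mathsf G_1f\in W_+^{2s-\sigma}\subset W_+^{s+\sigma+2}.$$

So (14)–(15) is the zero set of a $C^{q+2}$ map with values in

$$(1-P_0)W_+^{s+\sigma+2}\times P_0W^0_-\times\mathbb R^{d+1}\times\mathcal A^s_+\times\mathcal N_- .$$

When $a=0$, the base point is a solution for every $(\lambda,\nu)$. At this point $\Gamma=0$, and $A=\Lambda=\Lambda^0$ is a Fourier multiplier. So, up to terms of second order in the distance to the base point,

$$v=u,\qquad\Psi=X,\qquad f=(0,c),\qquad g=A-\Lambda .$$

The linearisation of (14) therefore involves only $(u,c,b)$. Its first equation determines $(1-P_0)u$. Write

$$P_0u=\Big(x_0+\sum_k x_k\cos\varphi_k,\ \sum_k y_k\sin\varphi_k\Big).$$

The linearised second line of (14) determines $x_1,\dots,x_d$ and $2x_0$. By (6), the remaining equation linearises to

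$$\Big(\sum_k\big((m_{j_k}-\nu_k)x_k-b_k\big)\sin\varphi_k,\ \ c+\sum_k\nu_ky_k\cos\varphi_k+(\text{terms in }x_0,\dots,x_d)\Big). \tag{16}$$

For $\nu$ near $\nu^0$, every $\nu_k$ is positive. Then (16) takes any prescribed value in $P_0W^0_-$ for exactly one $(b,c,y)$. So the linearisation of (14) is invertible in $(u,c,b)$.

Since $\mathsf G_2$ vanishes on $\mathcal N$, the derivative of (15) in $(X,\Lambda)$ is $(\dot X,\dot\Lambda)\mapsto(\dot X,-\dot\Lambda)$. The full derivative is therefore block triangular and invertible.

The implicit function theorem gives a unique solution near the base point, of class $C^{q+2}$ in $(\lambda,\nu,a)$. By local uniqueness, it is defined on a neighbourhood of the whole compact curve $\{(\lambda,\nu^0(\lambda),0):\lambda\in\mathcal I\}$. The linearisation also shows that

$$u^1=\sum_k a_k\cos\varphi_k+O(|a|^2),\qquad b_k=(m_{j_k}-\nu_k)a_k+O(|a|^2). \tag{17}$$

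**Step 3. Choice of the frequency.** Translation by $\pi e_k$ acts on functions, and on operators by conjugation. It multiplies the $l$-th harmonic by $(-1)^{l\cdot e_k}$. It commutes with $\mathsf S$, fixes the base point, and preserves each $H_\Sigma$ and each $\Delta_\alpha$.

It therefore maps a solution of (14)–(15) to a solution in which $(a_k,b_k)$ is replaced by $(-a_k,-b_k)$, with the other components of $a$ and $b$ unchanged. By uniqueness, $b_k$ is odd in $a_k$.

Thus $b_k=a_k\beta_k$ with $\beta_k\in C^{q+1}$. By (17),

$$\beta(\lambda,\nu,0)=\nu^0(\lambda)-\nu .$$

The finite-dimensional implicit function theorem gives a $C^{q+1}$ function $\nu(\lambda,a)$ for which $\beta=0$, with $\nu(\lambda,0)=\nu^0(\lambda)$. With this choice $b=0$. Statements (a) and (b) follow from this regularity, (14) and (17).

**Step 4. The errors vanish.** Suppose that $(\nu,\Lambda)$ is non-resonant. Then (11), (14), (15) and $b=0$ give

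$$Lv+f=0,\qquad \partial_\nu\Psi+[\Lambda,\Psi]+g=0.$$

The identities (13) reduce to

$$E=T_E\Psi,\qquad\mathcal F=T_Ev .$$

By Lemma 3(1), $\|E\|_0\le C\|\Psi\|_0\|E\|_0$. For small $\varepsilon_\gamma$ we have $C\|\Psi\|_0<1$. Hence $E=0$, and then $\mathcal F=0$. ∎

## 6. Most parameters are non-resonant

Let $\Delta^0_\alpha(\lambda)$ be the value of $\Delta_\alpha$ at $(\nu^0(\lambda),\Lambda^0(\lambda))$.

**Lemma 7.** *There are an integer $q\ge1$ and $\kappa>0$, depending only on $\mathbb S$, $\Omega$ and $\mathcal I$, with the following property. Each function $f=\Delta_\alpha^0$, and each function $f=\omega^0\cdot l/|l|$ with $l\ne0$, is real on $\mathcal I$ and satisfies*

$$\max_{0\le k<q}|f^{(k)}(\lambda)|\ge2\kappa\qquad\text{for all }\lambda\in\mathcal I.$$

*Proof.* The functions $1,m_1,m_2,\dots$ are linearly independent. Indeed, by (B1), analytic continuation around $\lambda=0$ adds $2\pi i(-1)^{j+1}jI_j^2$ to $m_j$. The functions $I_j^2$ vanish at $0$ to the distinct orders $2j$, so they are independent.

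Let

$$\mathcal M=\{0,\pm\tfrac12\}\cup\{m_j:j\in J\setminus\mathbb S_0\}.$$

By Lemma 2, $m_j$ converges uniformly on $U$ as $j\to\pm\infty$ in $J$. By (B3), the limits are $\pm\frac12$. So $\mathcal M$ is a compact set of holomorphic functions on $U$. The family $\mathcal E$ of all functions

$$\xi\cdot\nu^0+t(\mu-\mu')\quad\text{and}\quad\xi\cdot\omega^0,\qquad \xi\in\mathbb R^d,\ \ \tfrac13\le|\xi|\le3,\ \ 0\le t\le1,\ \ \mu,\mu'\in\mathcal M,$$

is then compact too.

No member of $\mathcal E$ vanishes identically. For the first kind this follows from linear independence, since $\mathcal M$ contains no $\pm m_{j_k}$. For the second kind, suppose that $\xi\cdot\omega^0\equiv0$. The coefficient of the function $1$ gives $\Omega\,\xi\cdot\mathbf j=0$. Then $\xi\cdot\nu^0\equiv0$, which is impossible.

Let $\mathcal P$ be the set of products of at most $n_*$ members of $\mathcal E$. It is compact and does not contain $0$. The inequality of the lemma holds on $\mathcal P$ for some $q$ and $\kappa$. Otherwise there would be $f_n\in\mathcal P$ and $\lambda'_n\in\mathcal I$ with $|f_n^{(k)}(\lambda'_n)|<1/n$ for all $k<n$. A subsequence would converge to a member of $\mathcal P$ that vanishes to infinite order at a point, a contradiction.

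It remains to show that $\Delta^0_\alpha\in\mathcal P$. By (6), the eigenvalues of $\partial_{\nu^0}+\Lambda^0$ at frequency $n$ are

$$i\nu^0\cdot n\qquad\text{and}\qquad i(\nu^0\cdot n-m_{\mathbf j\cdot n}).$$

If $n$ lies in a cluster $\bar n+\Sigma_0$, the second equals $i\nu^0\cdot\bar n$. So every eigenvalue of the unperturbed $L_\Sigma$ has the form $i(\nu^0\cdot n+\mu)$, with $n\in\Sigma$ and $\mu\in\mathcal M$.

The eigenvalues of $Y\mapsto L_\Sigma Y-YL_{\Sigma'}$ are the differences of those of $L_\Sigma$ and $L_{\Sigma'}$. Distinct clusters are disjoint, and $0\in\Sigma_0$. Hence, for both kinds of $\alpha$, every eigenvalue of the unperturbed $M_\alpha$ has the form

$$i(\nu^0\cdot l+\mu-\mu'),\qquad l\ne0,\quad|l-l_\alpha|\le2,\quad\mu,\mu'\in\mathcal M .$$

Dividing by $i|l_\alpha|$ gives a member of $\mathcal E$. So $\Delta^0_\alpha\in\mathcal P$. ∎

The next lemma is the classical sublevel estimate of Pyartli and Rüssmann (see [Rü]). We include its proof.

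**Lemma 8.** *Let $f$ be real, with $\|f\|_{C^q(\mathcal I)}\le K$ and $\max_{k<q}|f^{(k)}|\ge\kappa$ on $\mathcal I$. Then*

$$\big|\{\lambda\in\mathcal I:|f(\lambda)|\le\delta\}\big|\le C\delta^{1/q}\qquad\text{for all }\delta>0,$$

*where $C$ depends only on $q$, $K$, $\kappa$ and $\mathcal I$.*

*Proof.* We may assume that $\delta<\min(1,\kappa/2)$. Cut $\mathcal I$ into boundedly many closed intervals of length at most $\kappa/(2K)$. On each of them, $|f^{(k)}|\ge\kappa/2$ for one fixed $k<q$.

Suppose that the sublevel set meets such an interval in measure $\ell>0$. Then $k\ge1$, and the intersection contains $k+1$ points at mutual distances at least $\ell/k$. The divided difference of $f$ at these points is a value of $f^{(k)}/k!$. Hence

$$\frac{\kappa}{2\,k!}\le(k+1)\,\delta\,(k/\ell)^k,$$

and $\ell\le C\delta^{1/k}\le C\delta^{1/q}$. ∎

We now fix $q$ as in Lemma 7, and put

$$\tau=(d+1)\,q(q+1).$$

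This determines $\sigma$. None of $q$, $\tau$, $\sigma$ depends on $\gamma$. With $c,\nu,\Lambda$ from Proposition 6, set

$$\omega=\nu-(\Omega+m_1+c)\,\mathbf j .$$

Let $\mathcal G_{\gamma,a}$ be the set of $\lambda\in\mathcal I$ at which $(\nu,\Lambda)$ is non-resonant and $|\omega\cdot l|\ge\gamma|l|^{-\tau}$ for all $l\neq0$. This set is closed.

**Proposition 9.** *After decreasing $\varepsilon_\gamma$, we have*

$$|\mathcal I\setminus\mathcal G_{\gamma,a}|\le C\gamma^{1/(q(q+1))}\qquad\text{for }|a|\le\varepsilon_\gamma,$$

*with $C$ independent of $\gamma$ and $a$.*

*Proof.* Decrease $\varepsilon_\gamma$ so that $C_\gamma\varepsilon_\gamma$ is below a small fixed constant. By Proposition 6(a), $(c,\nu,\Lambda)$ is then bounded in $C^q(\mathcal I)$ independently of $\gamma$. By the uniform bound on the entries of $M_\alpha/|l_\alpha|$, each $\Delta_\alpha$ and each $\omega\cdot l/|l|$ is within $\kappa$ of its unperturbed value in $C^q(\mathcal I)$. So Lemma 8 applies, with one constant, to all the functions $\operatorname{Re}\Delta_\alpha$ and $\omega\cdot l/|l|$.

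Fix $l\neq0$, and put

$$\delta=\gamma|l|^{-\tau},\qquad \eta=\delta^{1/(q+1)}\le1/|l|.$$

Let $j_*$ be the least element of $J$ greater than $2(\max_kj_k)/\eta$.

Among the conditions attached to $l$, consider first those with label $|j|<j_*$, together with the possible condition for a single cluster and the condition on $\omega\cdot l$. There are $O(1/\eta)$ of them. Together they fail on a set of measure $O(\eta^{-1}\delta^{1/q})$.

If $\pm j\ge j_*$, both clusters are singletons. Also $j+\mathbf j\cdot l$ has the sign of $j$ and modulus at least $j_*/2$. By (9) and the bound on $[\hat\Lambda(0,\cdot)]$,

$$|\Delta_{l,j}-\Delta_{l,\pm j_*}|\le C\eta .$$

So if any of these conditions fails, then $|\Delta_{l,\pm j_*}|\le\delta+C\eta$ for one of the two signs. This happens on a set of measure $O(\eta^{1/q})$.

Finally,

$$\eta^{-1}\delta^{1/q}=\eta^{1/q}=\gamma^{1/(q(q+1))}|l|^{-d-1},$$

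which is summable over $l\in\mathbb Z^d\setminus\{0\}$. ∎

## 7. Proof of Theorem 1

Increase $s$, if necessary, to an integer $s\ge2\sigma+2$. Let $|a|\le\varepsilon_\gamma$ and $\lambda\in\mathcal G_{\gamma,a}$. Then $\omega$ is Diophantine. By Proposition 6(c), the curve (3) solves $Z_t=i\Omega Z+\mathbf v[Z]$.

**Polar coordinates.** Write $z=|z|e^{i\vartheta}$ with $\vartheta$ small. Since $u\in W^s_+$, the function $|z|$ is even and $\vartheta$ is odd. After decreasing $\varepsilon_\gamma$, the map

$$\Theta(\varphi)=\varphi+\vartheta(\varphi)\,\mathbf j$$

is an odd diffeomorphism of $\mathbb T^d$. Both it and its inverse are within $O_\gamma(|a|)$ of the identity in $C^s$.

The polar angle of $Z(t,x)$ is

$$\theta=x+(\Omega+m_1+c)t+\vartheta(\nu t+x\mathbf j).$$

It satisfies $\partial_x\theta>0$ and $\omega t+\theta\mathbf j=\Theta(\nu t+x\mathbf j)$. Hence $Z=\sqrt{1+2r}\,e^{i\theta}$, where

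$$r(t,\theta)=\check r(\omega t+\theta\mathbf j),\qquad\check r=\tfrac12(|z|^2-1)\circ\Theta^{-1}.$$

By (2), $r$ solves (1).

The function $\check r$ is even. By Proposition 6(b),

$$\check p:=\check r-\sum_k a_k\cos\varphi_k=O_\gamma(|a|^2)\quad\text{in }C^s(\mathbb T^d).$$

So $r$ has the required form, with the even function $p(\varphi,\theta)=\check p(\varphi+\theta\mathbf j)$. After enlarging $C_\gamma$,

$$\|p\|_{H^s}\le C_\gamma|a|^2,\qquad|\omega-\omega^0|\le C_\gamma|a|. \tag{18}$$

**Zero mean.** The Jacobian of $\Theta$ is $1+\mathbf j\cdot\partial_\varphi\vartheta$, and

$$|z|^2(1+\mathbf j\cdot\partial_\varphi\vartheta)=\operatorname{Re}\big(\bar z(1+D)z\big).$$

So Proposition 6(b) gives $\int\check r\,d\varphi=0$.

The integrand defining $F_\lambda[r]$ is antisymmetric in $(\theta,\eta)$, so $\int r\,d\theta$ is constant in time. Since $\omega$ is Diophantine, its time average equals $\int\check r\,d\varphi$. Thus $\int r\,d\theta=0$.

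**Letting $\gamma\to0$.** For large $n$, choose a strictly decreasing sequence $\delta_n\to0$ with

$$\delta_n\le\varepsilon_{1/n},\qquad C_{1/n}\,\delta_n\le1/n .$$

Let $\varepsilon_0$ be its first term. When $\delta_{n+1}<|a|\le\delta_n$, use the construction with $\gamma=1/n$. As $a\to0$ we have $n\to\infty$. Then (18) and Proposition 9 give

$$\|p\|_{H^s}\le|a|/n,\qquad|\omega-\omega^0|\le1/n,\qquad|\mathcal I\setminus\mathcal G_{1/n,a}|\to0 .$$

To obtain a Cantor set in the strict sense, remove from $\mathcal G_{1/n,a}$ an open set of measure at most $|a|$ that contains $\lambda_0$, $\lambda_1$ and the rationals. Let $\mathcal C_a$ be the perfect kernel of what remains. This last step discards only countably many points, so $|\mathcal C_a|\to\lambda_1-\lambda_0$. ∎

## References

[AS1] T. Alazard, C. Shao, *KAM via standard fixed point theorems*, arXiv:2312.13971.

[AS2] T. Alazard, C. Shao, *Paracomposition operators and paradifferential reducibility*, arXiv:2410.17211.

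[BB] M. Berti, P. Bolle, *A Nash–Moser approach to KAM theory*, Fields Inst. Commun. 75 (2015), 255–284.

[BBHM] P. Baldi, M. Berti, E. Haus, R. Montalto, *Time quasi-periodic gravity water waves in finite depth*, Invent. Math. 214 (2018), 739–911.

[BBM] D. Bambusi, M. Berti, E. Magistrelli, *Degenerate KAM theory for partial differential equations*, J. Differential Equations 250 (2011), 3379–3397.

[BFM] M. Berti, L. Franzoi, A. Maspero, *Traveling quasi-periodic water waves with constant vorticity*, Arch. Ration. Mech. Anal. 240 (2021), 99–202.

[BHM] M. Berti, Z. Hassainia, N. Masmoudi, *Time quasi-periodic vortex patches of Euler equation in the plane*, arXiv:2202.06215.

[Bo] J.-M. Bony, *Calcul symbolique et propagation des singularités pour les équations aux dérivées partielles non linéaires*, Ann. Sci. École Norm. Sup. 14 (1981), 209–246.

[FR] L. Franzoi, E. Roulley, *Quasi-periodic traveling electron layers*, arXiv:2605.25885.

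[Ga] C. García, *Survey on periodic vortex patches*, arXiv:2607.12577.

[HHM] Z. Hassainia, T. Hmidi, N. Masmoudi, *KAM theory for active scalar equations*, arXiv:2110.08615.

[Hö] L. Hörmander, *The Nash–Moser theorem and paradifferential operators*, in *Analysis, et cetera*, Academic Press, 1990, 429–449.

[HR] T. Hmidi, E. Roulley, *Time quasi-periodic vortex patches for quasi-geostrophic shallow-water equations*, arXiv:2110.13751; to appear in Mém. Soc. Math. Fr.

[MB] A. Majda, A. Bertozzi, *Vorticity and Incompressible Flow*, Cambridge University Press, 2002, Chapter 8.

[Ro] E. Roulley, *Periodic and quasi-periodic Euler-α flows close to Rankine vortices*, arXiv:2208.13109.

[Rü] H. Rüssmann, *Invariant tori in non-degenerate nearly integrable Hamiltonian systems*, Regul. Chaotic Dyn. 6 (2001), 119–204.

[Wa] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, Cambridge University Press, 1922.

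[Yo] J. You, *Perturbations of lower dimensional tori for Hamiltonian systems*, J. Differential Equations 152 (1999), 1–29.

[ZHR] N. Zabusky, M. Hughes, K. Roberts, *Contour dynamics for the Euler equations in two dimensions*, J. Comput. Phys. 30 (1979), 96–106.
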